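\documentclass[a4paper,12pt]{article}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{enumerate}

\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\T{{\mathbb{T}}}
\def\R{{\mathbb{R}}}
\def\N{{\mathbb{N}}}
\def\Z{{\mathbb{Z}}}
\def\cA{{\mathcal{A}}}
\def\cB{{\mathcal{B}}}
\def\cD{{\mathcal{D}}}
\def\cE{{\mathcal{E}}}
\def\cF{{\mathcal{F}}}
\def\cG{{\mathcal{G}}}
\def\cI{{\mathcal{I}}}
\def\cJ{{\mathcal{J}}}
\def\cL{{\mathcal{L}}}
\def\cN{{\mathcal{N}}}
\def\fq{{\mathfrak{q}}}
\def\<{{\langle}}
\def\>{{\rangle}}
\def\div{\mathop{\mathrm{div}}\nolimits}
\def\supp{\mathop{\mathrm{supp}}\nolimits}
\def\bx{{\mathbf{x}}}
\def\be{{\mathbf{e}}}
\def\bn{{\mathbf{n}}}
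\def\bj{{\mathbf{j}}}
\def\bY{{\mathbf{Y}}}
\def\bnu{{\boldsymbol{\nu}}}
\def\btau{{\boldsymbol{\tau}}}
\def\bxi{{\boldsymbol{\xi}}}
\def\bsig{{\boldsymbol{\sigma}}}
\def\eps{{\varepsilon}}
\def\vp{{\varphi}}
\def\G{{\Gamma}}
\def\wU{{\widetilde{U}}}

\begin{document}

\title{Non-uniqueness for the Singular Fourth Order Equation of Crystal
Surfaces with a Slope-Dependent Mobility}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The relaxation of a crystal surface below the roughening temperature is
described by a 4th order gradient flow of a singular convex energy. When
the mobility is constant, the flow is generated by a subdifferential in
$H^{-1}$ and is well-posed. It is proved that uniqueness fails for the
slope-dependent mobility which Margetis and Kohn derived from the motion
of steps, for all positive values of the physical parameters. A smooth
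monotone surface is constructed from which a continuum of solutions
emerges. These solutions are smooth and free of facets at positive times,
and have any prescribed finite smoothness up to the initial time.
Consequently no selection rule can restore continuous dependence on the
data. Non-uniqueness is also proved for the subdifferential formulation
under the periodic boundary condition, for smooth data of arbitrarily
small slope.
\end{abstract}

\section{Introduction}

A gradient flow is specified by an energy and a metric. If the energy is
convex and the metric is that of a fixed Hilbert space, the distance
between two trajectories cannot increase, and singularities of the energy
do no harm to uniqueness. Physical derivations, however, usually produce
a metric which depends on the state. One would hope that a weak
dependence leaves the theory intact. We show that this is false for the
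continuum model of crystal surface relaxation.

The model is the following equation for the height $u$ of a surface over
the plane.
\begin{equation}\label{eq_pde}
\frac{\partial u}{\partial t}=\div(M(\nabla u)\nabla\mu),\qquad
\mu=-\div\left(\frac{\nabla u}{|\nabla u|}+g|\nabla u|\nabla u\right),
\quad(g>0).
\end{equation}
The chemical potential $\mu$ is the first variation of the energy
$$
F(u)=\int W(\nabla u)d\bx,\qquad W(\bxi):=|\bxi|+\frac g3|\bxi|^3 .
$$
The mobility is the matrix given by $M(\mathbf 0)=I$ and
$$
M(\bxi)=\alpha(|\bxi|)\,\bnu\otimes\bnu+\beta(|\bxi|)(I-\bnu\otimes\bnu),
\quad \bnu=\bxi/|\bxi| .
$$
Margetis and Kohn \cite{MK} derived \eqref{eq_pde} from the motion of
atomic steps, with $\alpha(m)=1/(1+qm)$ and $\beta=1$. The number $q$
compares diffusion on the terraces with attachment at the steps. It
vanishes only if attachment is infinitely fast. Throughout the paper we
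assume only that
\begin{equation}\label{eq_assumption}
\alpha,\beta\in C^\infty([0,\infty);(0,\infty)),\quad
\alpha(0)=\beta(0)=1,\quad q:=-\alpha'(0)>0 .
\end{equation}
Thus the scalar mobility $1/(1+q|\nabla u|)$ is included as well.

For $M=I$ the equation is the one studied by Spohn \cite{S}. Kashima
\cite{K1} formulated it as a subdifferential flow in $H^{-1}$, which has a
unique solution. In \cite{K2} he characterized the subdifferential, and
so gave a precise meaning to $\mu$ on the facets, where $\nabla u$
vanishes. The extinction estimates of Giga and Kohn \cite{GK} and the
numerical analysis of Kohn and Versieux \cite{KV} concern this
formulation. Much less is known for $q>0$; see Kohn \cite{Ko} for a survey
of the modelling. Xu \cite{X} proved existence for the elliptic problem
given by one implicit time step, with the exponent $3$ in $W$ replaced by
$p\in(1,2]$. He left uniqueness open even for that problem, pointing to
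the apparent lack of monotonicity. Price and Xu \cite{PX} proved global
existence of weak solutions for a time-dependent model with a
gradient-dependent mobility. To our knowledge uniqueness for
\eqref{eq_pde} has been neither proved nor disproved for data whose slope
vanishes somewhere.

This paper disproves it for every $q>0$ and $g>0$. The failure does not
come from a weak notion of solution or from the interpretation of the
equation on facets. In our main example the initial slope vanishes only
along one curve $\G$, and all the solutions are classical.

Let us describe the mechanism informally. If $z$ labels the steps near
$\G$, the derivative $m$ of the height with respect to $z$ obeys to
leading order
$$
I_0m_t+qI_1m_{zz}+gI_2(m^2)_{zzzz}=I_0c_0 .
$$
Here $I_0,I_1,I_2>0$ and $c_0$ are determined by the shape and the spacing
of the steps. The term containing $q$ is a backward diffusion. There are
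solutions $m=ct+az^2$, and near them the backward diffusion and the 4th
order term have the same scaling. Hardy's inequality decides which of the
two is stronger. If the backward diffusion wins and $c>0$ is small,
perturbations of width $\sqrt t$ grow like a large power of $t$, so they
can start from zero. For equally spaced circular steps this argument
requires $100q^2>3g$. We reach all $q>0$ by showing that $c_0$ changes its
sign when the spacing varies strongly enough along $\G$.

That curved steps tend to bunch under slow attachment was observed by
Israeli and Kandel \cite{IK} and analyzed by Fok, Rosales and Margetis
\cite{FRM}. The idea that an instability in self-similar variables yields
non-uniqueness is familiar from the works of Jia and \v{S}ver\'ak
\cite{JS} and Albritton, Bru\'e and Colombo \cite{ABC} on the
Navier--Stokes equations. Our background flow is not self-similar, and we
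replace the unstable eigenfunction by an invariant cone, in the spirit of
the logarithmic convexity method of Agmon and Nirenberg \cite{AN}.

The remainder of this section fixes the two notions of solution and states
the results. Section \ref{sec_vicinal} constructs the classical solutions.
Section \ref{sec_periodic} transplants them into periodic surfaces with
facets.

\subsection{Surfaces with a vicinal boundary condition}
Let $\T^2:=\prod_{i=1}^2(\R/\omega_i\Z)$ with $\omega_i>0$. For a tilt
$\vartheta>0$ set
$$
C^\infty_\vartheta:=\{u\in C^\infty(\R^2)\ |\ u-\vartheta x_1\in
C^\infty(\T^2)\}.
$$
Derivatives and differences of such functions are regarded as functions on
$\T^2$. A \emph{classical solution} on a time interval is a smooth
function $u$ of $(t,\bx)$ such that $u(t)\in C^\infty_\vartheta$,
$\partial_1u>0$ and \eqref{eq_pde} holds pointwise. On these functions
\eqref{eq_pde} is a strictly parabolic quasilinear equation, which we
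write as $u_t=\cF(u)$. Its principal part is
$-(M^{ij}W_{kl})(\nabla u)\partial_{ijkl}u$, where $(W_{kl})=D^2W$. We use
the following standard facts.

\begin{lemma}\label{lem_local}
Every $u_0\in C^\infty_\vartheta$ with $\partial_1u_0>0$ is the initial
value of a unique maximal classical solution, which depends continuously
on $u_0$ in the $C^\infty$ topology. The solution can be continued as long
as $\|u-\vartheta x_1\|_{H^8}$ and $1/\partial_1u$ stay bounded. Away from
the initial time these bounds control all its derivatives.
\end{lemma}
See \cite{MM} for the first sentence. The rest is the usual bootstrap by
linear parabolic estimates.

\subsection{Surfaces with a periodic boundary condition}
Let the subscript `ave' indicate zero mean. The space
$H^1_{\mathrm{ave}}(\T^2)$ carries the norm $\|\nabla\cdot\|_{L^2}$, and
$H^{-1}_{\mathrm{ave}}(\T^2)$ is its dual. We regard $F$ as a convex,
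lower semi-continuous functional on $H^{-1}_{\mathrm{ave}}(\T^2)$, equal
to $\infty$ outside $W^{1,3}_{\mathrm{ave}}(\T^2)$. The characterization
\cite[Theorem 1.4]{K2} says that for $\mu\in H^1_{\mathrm{ave}}(\T^2)$
\begin{equation}\label{eq_kashima}
-\Delta\mu\in\partial F(v)\iff
\begin{array}{l}\mu=-\div\bsig\text{ for some }\bsig\in
L^{3/2}(\T^2;\R^2)\\ \text{with }\bsig\in\partial W(\nabla v)\text{ a.e.}
\end{array}
\end{equation}
A \emph{Lipschitz solution} on $[0,T]$ is a function
$$
v\in L^\infty(0,T;W^{1,\infty}(\T^2))\cap
H^1(0,T;H^{-1}_{\mathrm{ave}}(\T^2))
$$
for which there is $\mu\in L^2(0,T;H^1_{\mathrm{ave}}(\T^2))$ such that
\begin{equation}\label{eq_weak}
v_t=\div(M(\nabla v)\nabla\mu),\quad -\Delta\mu\in\partial F(v)\quad
\text{a.e. }t.
\end{equation}
For $M=I$ this is the inclusion $v_t\in-\partial F(v)$ of \cite{K2}.

We will need the chain rule \cite[Lemme 3.3]{B}. If $\Phi$ is a convex,
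lower semi-continuous functional on a Hilbert space $H$, $v\in
H^1(0,T;H)$, $\xi\in L^2(0,T;H)$ and $\xi\in\partial\Phi(v)$ a.e., then
$\Phi(v)$ is absolutely continuous with derivative $\<\xi,v_t\>_H$. In
particular every Lipschitz solution satisfies the energy identity
$\frac{d}{dt}F(v)=-\int M(\nabla v)\nabla\mu\cdot\nabla\mu\,d\bx$.

\subsection{Non-uniqueness}
Let $g>0$ and assume \eqref{eq_assumption}. Our results are as follows.

\begin{theorem}\label{thm_vicinal}
Let $\vartheta>0$ and $k\in\N$. There are $T>0$, a function $u_0\in
C^\infty_\vartheta$ satisfying $\partial_1u_0>0$ outside one smooth closed
curve in $\T^2$, and classical solutions $u^\delta$ $(0<\delta<1)$ on
$(0,T]$ with the following properties.
\begin{enumerate}[(i)]
\item The functions $u^\delta$, $\nabla u^\delta/|\nabla u^\delta|$ and
the chemical potential of $u^\delta$ extend to $C^k$ functions on
$[0,T]\times\R^2$, and $u^\delta(0)=u_0$.
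\item If $\delta\ne\delta'$, then $u^\delta(t)\neq u^{\delta'}(t)$ for all
$t\in(0,T]$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm_periodic}
There is $v_0\in C^\infty_{\mathrm{ave}}(\T^2)$, with $\|\nabla
v_0\|_{L^\infty}$ as small as we please, which is the initial value of a
continuum of Lipschitz solutions on a common interval $[0,T]$. No two of
them agree on any interval $[0,T']$ with $T'>0$.
\end{theorem}

Taking $u^\delta(1/n)$ and $u^{\delta'}(1/n)$ as initial data, we obtain
from Theorem \ref{thm_vicinal} a statement which involves only the unique
solutions of Lemma \ref{lem_local}.

\begin{corollary}\label{cor_illposed}
For any $k\in\N$ there are two sequences of data in $C^\infty_\vartheta$,
with positive $x_1$-derivative, converging in $C^k$ to the same smooth
function, whose classical solutions exist on a common time interval and
converge uniformly to different limits at every positive time of it.
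\end{corollary}

\begin{remark}
By Corollary \ref{cor_illposed}, no notion of solution which extends the
classical one gives a solution map continuous from $C^k$ to $H^{-1}$. For
$M=I$ the solution map is a contraction in $H^{-1}$. Our data are special
and depend on $k$. We make no claim about generic data.
\end{remark}

\section{Proof for the vicinal problem}\label{sec_vicinal}
A smooth function is called flat on a set if all its derivatives,
including that of order zero, vanish there. The symbol $O(t^\infty)$ means
$O(t^n)$ for every $n$. We write $\|\cdot\|$ for the $L^2$-norm.

\subsection{An approximate solution}
Let $\G\subset\T^2$ be a smooth simple closed curve with arclength $y$,
and let $r$ be the signed distance from $\G$. Near $\G$ the metric is
$dr^2+(1+K(y)r)^2dy^2$, where $K$ is the curvature. Let $\be_r,\be_y$ be
the corresponding orthonormal frame.

We describe the surface by its level curves: $u=h(t,z)$ on the curve
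$r=X(t,z,y)$, where $X_z>0$ and $h_z\ge0$. Set
$$
G:=1+KX,\quad L:=(G^2+X_y^2)^{1/2},\quad m:=\frac{Lh_z}{GX_z}.
$$
The unit normal and tangent of a level curve are
$\bnu=(G\be_r-X_y\be_y)/L$ and $\btau=(X_y\be_r+G\be_y)/L$, and $\nabla
u=m\bnu$. For a function $f$ and a vector field $\bY=Y_1\bnu+Y_2\btau$ we
have
\begin{gather*}
f_\nu:=\bnu\cdot\nabla f=\frac{Lf_z}{GX_z}-\frac{X_yf_y}{GL},\qquad
f_\tau:=\btau\cdot\nabla f=\frac{f_y}{L},\\
GX_z\div\bY=\partial_z(LY_1)+\partial_y\big(X_z(GY_2-X_yY_1)/L\big).
\end{gather*}
Since $u_t=h_t-h_zX_t/X_z$, the equation \eqref{eq_pde} becomes
\begin{align}
&G(X_zh_t-h_zX_t)=\partial_z(L\alpha(m)\mu_\nu)
+\partial_y\Big(\frac{X_z}{L}\big(G\beta(m)\mu_\tau
-X_y\alpha(m)\mu_\nu\big)\Big),\label{eq_E1}\\
&\mu=\frac1G\Big(\frac{X_y}{L}\Big)_y-\frac KL
-\frac{g}{GX_z}\Big(\partial_z(Lm^2)
-\partial_y\Big(\frac{X_zX_ym^2}{L}\Big)\Big).\label{eq_E2}
\end{align}
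This system has no singularity at $h_z=0$.

Fix a smooth positive function $\vp$ on $\G$, which prescribes the spacing
of the level curves. Define $b:=K^2+\vp''/\vp$ and
$$
I_0:=\int_\G\vp^3dy,\quad I_1:=\int_\G b\vp\,dy=\int_\G K^2\vp\,dy,\quad
I_2:=\int_\G\vp^{-2}dy .
$$
We give $z$ the degree $1$ and $t$ the degree $2$, and seek formal series
\begin{equation}\label{eq_series}
X=z\vp+\sum_{d\ge2}X_d,\quad \mu=-K+zb\vp+\sum_{d\ge2}\mu_d,\quad
h=\sum_{d\ge2}h_d .
\end{equation}
The terms of index $d$ are homogeneous polynomials of degree $d$ in
$(t,z)$. The coefficients of $X_d,\mu_d$ are smooth functions of $y$, and
those of $h_d$ are constants.

\begin{lemma}\label{lem_formal}
There is a number $c_0=c_0(\G,\vp)$, continuous in $(\G,\vp)$ for the
$C^\infty$ topology, with the following property. If
\begin{equation}\label{eq_c}
I_0c=I_0c_0-2qI_1a-24gI_2a^2,
\end{equation}
then \eqref{eq_E1}, \eqref{eq_E2} have a formal solution \eqref{eq_series}
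such that $X_2$ is independent of $t$, $h_3=ctz+az^3/3$, and $h_d$ is
divisible by $t$ for $d\neq3$. Moreover,
\begin{equation}\label{eq_c0}
I_0c_0=\int_\G(4\vp^2\vp''^2-\vp'^4)dy\quad\text{if }K\equiv0 .
\end{equation}
\end{lemma}
\begin{proof}
As $h_2$ will be a multiple of $t$, the series of $m$ starts with
$h_{3,z}/\vp$, of degree $2$. Hence \eqref{eq_E2} holds in degrees $0$ and
$1$. The terms of index $d\ge2$ first appear in degree $d-2$ of
\eqref{eq_E1} and in degree $d$ of \eqref{eq_E2}. In terms of
$\eta_d:=\mu_d-bX_d$ these two equations read
\begin{align}
\vp^{-1}\eta_{d,zz}&=\vp h_{d,t}+qb\vp^{-1}h_{d,zz}-f_d,\label{eq_E1d}\\
\cJ X_d&=\eta_d+\kappa_dg\vp^{-3}(h_{3,z}h_{d,z})_z+\tilde f_d.
\label{eq_E2d}
\end{align}
Here $\cJ:=\partial_y^2-\vp''/\vp$, $\kappa_2=0$, $\kappa_3=1$ and
$\kappa_d=2$ for $d\ge4$. The polynomials $f_d,\tilde f_d$ are determined
by the terms of lower index.

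Since $\cJ f=\vp^{-1}(\vp^2(f/\vp)')'$, the operator $\cJ$ is self-adjoint
with kernel $\R\vp$. Let $P_d(t,z)$ be the integral over $\G$ of $\vp$
times the right hand side of \eqref{eq_E2d}. Then \eqref{eq_E2d} is
solvable exactly when $P_d=0$, and we normalize its solution by
$\int\vp X_ddy=0$. For a given $h_d$ let $\eta_d$ be the solution of
\eqref{eq_E1d} divisible by $z^2$. Then
\begin{equation}\label{eq_solvability}
P_{d,zz}=I_0h_{d,t}+qI_1h_{d,zz}+\kappa_dgI_2(h_{3,z}h_{d,z})_{zzz}
-\int_\G(\vp^2f_d-\vp\tilde f_{d,zz})dy .
\end{equation}
It suffices to make this vanish. Indeed, $P_d$ is then a multiple of
$t^{d/2}$ or $zt^{(d-1)/2}$, and we can remove it by subtracting
$P_d/\int\vp\,dy$ from $\eta_d$.

For $d=2$ the functions $f_2$ and $\tilde f_2/z^2$ depend only on $y$. A
suitable multiple $h_2$ of $t$ makes \eqref{eq_solvability} vanish. No
subtraction is needed, so $X_2,\mu_2$ are independent of $t$. For $d=3$
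the functions $f_3/z$ and $\tilde f_3/z^3$ depend only on $y$, and they
are determined continuously by $\G$ and $\vp$ alone. Define $c_0$ by
writing the integral in \eqref{eq_solvability} as $I_0c_0z$. For the
stated $h_3$ the vanishing of \eqref{eq_solvability} is \eqref{eq_c}. For
$d\ge4$ write $h_d=\sum_{j\ge1}a_jt^jz^{d-2j}$. The coefficient of
$t^{j-1}z^{d-2j}$ in \eqref{eq_solvability} is $jI_0a_j$ plus known terms
and terms containing $a_1,\dots,a_{j-1}$. This determines $h_d$.

Finally let $K\equiv0$. Then all terms of index $2$ vanish. We substitute
$X=z\vp$, $\mu=z\vp''$, $h=0$. The right hand side of \eqref{eq_E1} is then
$\partial_z(L^2\mu_z/X_z-X_y\mu_y)+\partial_y(X_z\mu_y-X_y\mu_z)$, and we
obtain
$$
f_3=z\left(2\vp^{-1}\vp'^2\vp''-2\vp'\vp'''+\vp\vp''''-\vp''^2\right),\quad
\tilde f_3=\tfrac12z^3(\vp'^3)'.
$$
Set $A_1:=\int\vp^2\vp''^2dy$ and $A_2:=\int\vp'^4dy$. Integration by
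parts gives
$$
\int\vp\vp'^2\vp''=-\frac{A_2}3,\quad
\int\vp^2\vp'\vp'''=-A_1+\frac{2A_2}3,\quad
\int\vp^3\vp''''=3A_1-2A_2.
$$
Thus $\int\vp^2f_3=4z(A_1-A_2)$ and $\int\vp\tilde f_{3,zz}=-3zA_2$, which
proves \eqref{eq_c0}.
\end{proof}

The expression \eqref{eq_c0} takes both signs. This is what allows us to
treat arbitrarily small $q$.

\begin{lemma}\label{lem_choice}
There are a smooth periodic graph $\G$ over the $x_2$-axis and $\vp>0$
such that
\begin{equation}\label{eq_condition}
0<gI_0I_2c_0<100q^2I_1^2 .
\end{equation}
\end{lemma}
\begin{proof}
First let $\G=\{x_1=0\}$. The sign of \eqref{eq_c0} is invariant under
rescaling of $y$, so we may take the period to be $2\pi$. It is positive
for $\vp=1+\rho\cos y$ with small $\rho>0$. For $\vp=\psi^{3/4}$ we have
$\vp\vp''+\vp'^2/3=\frac34\psi^{1/2}\psi''$. The integral of the square of
the left hand side is $A_1-A_2/9$. Hence
$$
4A_1-A_2=\frac94\int\psi\psi''^2dy
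-\frac59\Big(\frac34\Big)^4\int\frac{\psi'^4}{\psi}dy .
$$
Take $\psi=(\rho^2+\sin^2y)^{1/2}$ and let $\rho\searrow0$. The first
integral stays bounded, because $|\psi''|\le C(1+\rho^2\psi^{-3})$. The
second diverges by Fatou's lemma. So \eqref{eq_c0} can be negative.

We have found $\vp_+,\vp_-$ with $\pm c_0>0$. By continuity these signs
persist if $\G$ is replaced by $\{x_1=\rho\sin(2\pi x_2/\omega_2)\}$ with
a small $\rho>0$ and $\vp_\pm$ are rescaled to its length. Along the
segment joining $\vp_+$ to $\vp_-$ the quotient $gI_0I_2c_0/I_1^2$ is now
well-defined and continuous, and it changes its sign. It therefore takes a
value in $(0,100q^2)$.
\end{proof}

\begin{remark}
For the unit circle and $\vp=1$ one finds $c_0=3$, and
\eqref{eq_condition} is the inequality $100q^2>3g$ mentioned in the
introduction.
\end{remark}

From now on $\G$ and $\vp$ are fixed as in Lemma \ref{lem_choice}, with
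$r>0$ on the side of increasing $x_1$. Let $a_*$ be the positive zero of
the right hand side of \eqref{eq_c}. The condition \eqref{eq_condition}
gives
\begin{equation}\label{eq_astar}
0<a_*<\frac{2qI_1}{gI_2}.
\end{equation}
We take $a\in(0,a_*)$ and define $c$ by \eqref{eq_c}. Then $c>0$, and
$c\to0$ as $a\nearrow a_*$. Set $\Sigma:=\{0\}\times\G$.

\begin{lemma}\label{lem_approximate}
There are $T>0$ and a smooth function $\bar u$ on $[0,T]\times\R^2$, with
$\bar u(t)\in C^\infty_\vartheta$, having the following properties.
\begin{enumerate}[(1)]
\item $\nabla\bar u=\bar m\bar\bnu$, where $\bar m$ and the unit vector
field $\bar\bnu$ are smooth on $[0,T]\times\T^2$. The first component of
$\bar\bnu$ is positive, and $\bar m>0$ outside $\Sigma$.
\item Near $\Sigma$ there are smooth coordinates $(t,z,y)$ with
$r=z\vp+O(t+z^2)$, in which $\bar u(0)=az^3/3$ and
$$
\bar m=\vp^{-1}(ct+az^2)+O((t+z^2)^{3/2}).
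$$
The field $\bar\bnu-\nabla z/|\nabla z|$ is flat on $\Sigma$. On $\Sigma$
we have $\partial_t\bar\bnu=\mathbf 0$ and $\be_r\cdot\nabla\bar\mu=b$,
where $\bar\mu:=-\div((1+g\bar m^2)\bar\bnu)$.
\item The residual $R:=\bar u_t-\cF(\bar u)$ has zero mean and is flat on
$\{0\}\times\T^2$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Borel's lemma there are smooth $X,h$ having the Taylor series of Lemma
\ref{lem_formal}, with $h(0,z)=az^3/3$. Solve $r=X(t,z,y)$ for $z$ and set
$u^\sharp:=h(t,z)$ near $\Sigma$. This function has the properties (2),
and its residual is flat on $\Sigma$. The equality
$\partial_t\bnu=\mathbf 0$ on $\Sigma$ holds because $X_t$ vanishes there.

Let $\chi$ be a cutoff function equal to $1$ near $\G$ and supported in a
thin strip. Define $u_0$ by $u_0=0$ on one lift of $\G$ and
$$
\partial_1u_0=\chi\,\partial_1u^\sharp(0)+(1-\chi)\kappa(x_2),
$$
where $\kappa$ is chosen so that $u_0\in C^\infty_\vartheta$. It is
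positive if the strip is thin. With a second cutoff $\chi_1$, supported in
$\{\chi=1\}$, the function $u:=u_0+\chi_1(u^\sharp-u^\sharp(0))$ satisfies
(1) and (2) for small $T$.

Let $\cI$ be the ideal of smooth functions flat on $\Sigma$. The residual
of $u$ lies in $\cI$. Since $m=|\nabla u|\ge C^{-1}(t+r^2)$ near $\Sigma$,
division by $m$ preserves $\cI$. Let $f\in\cI$ with $f(0)=0$. The formula
$\nabla(u+f)=m(\bnu+\nabla f/m)$ shows that, on a short time interval,
adding $f$ changes $m$, $\bnu$, $\mu$ and the residual by elements of
$\cI$. If $f$ is divisible by $t^{j+1}$, so is the change of $\cF(u)$.
Indeed its time derivatives of order at most $j$ vanish at $t=0$ outside
$\G$, and hence everywhere.

Suppose that the residual is $t^jR_j(\bx)+O(t^{j+1})$. Then $R_j$ is flat
on $\G$, and adding $-t^{j+1}R_j/(j+1)$ makes the residual $O(t^{j+1})$.
We define these corrections inductively and add their Borel sum in $t$,
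which belongs to $\cI$. The new residual is flat at $t=0$. Its mean is
removed by adding a flat function of $t$.
\end{proof}

\subsection{The linearized operator}
We begin with the one dimensional limit of the linearization. Let $V$ be
the Hilbert space $\{U\in H^2(\R)\ |\ \zeta U''(\zeta)\in L^2(\R)\}$ with
$\|U\|_V^2:=\|U\|_{H^2}^2+\|\zeta U''\|^2$. Cutting off and mollifying
shows that $C_0^\infty(\R)$ is dense in $V$. For $\gamma>0$ set
$$
\fq_a(U,\wU):=\int_\R\Big(2gI_2(1+a\zeta^2)U''\wU''-qI_1U'\wU'
+\gamma I_0U\wU\Big)d\zeta .
$$

\begin{lemma}\label{lem_1d}
There are $\gamma>0$, $C_*>0$ and $U_*\in C_0^\infty(\R)$ such that for
all $a$ sufficiently near $a_*$ we have $\fq_a(U_*,U_*)<0$ and
$$
\|U\|_V\le C_*\sup\{\fq_a(U,\wU)\ |\ \wU\in C_0^\infty(\R),\
\|\wU\|_V\le1\},\quad\forall U\in V .
$$
\end{lemma}
\begin{proof}
Take $0\ne\chi\in C_0^\infty(\R)$ and let
$f=\zeta^{-1/2}\chi(n^{-1}\log\zeta)$ for $\zeta>0$. The quotient
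$\int\zeta^2f'^2/\int f^2$ tends to Hardy's constant $1/4$ as
$n\to\infty$. By \eqref{eq_astar}, $2gI_2a_*\int\zeta^2f'^2<qI_1\int f^2$
for large $n$. A dilation preserves this quotient and makes $\int
f'^2/\int f^2$ as small as we wish. The odd extension of $f$ is the
derivative of some $U_*\in C_0^\infty(\R)$. Then $\fq_{a_*}(U_*,U_*)<0$
for all small $\gamma>0$.

The map $U\mapsto U'$ is compact from $V$ to $L^2(\R)$, because
interpolation on half lines gives
$$
\int_{|\zeta|>\rho}U'^2d\zeta\le C\|U\|\,\|U''\|_{L^2(|\zeta|>\rho)}
\le C\rho^{-1}\|U\|_V^2 .
$$
Thus $\fq_{a_*}$ defines a Fredholm operator $V\to V^*$ of index zero. Its
kernels for different $\gamma$ are orthogonal in $L^2(\R)$, so it is
invertible except for countably many $\gamma$. Fix a small $\gamma$ which
is not exceptional. Both conclusions are stable under a small change of
$a$.
\end{proof}

We fix these $\gamma,C_*,U_*$ and consider only $a<a_*$ for which Lemma
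\ref{lem_1d} holds. Constants denoted by $C$ may depend on $a$ and $\bar
u$, but not on $t$. We decrease $T$ whenever necessary, and we put
$$
\eps:=\sqrt{ct}.
$$

Set $\bar M:=M(\nabla\bar u)$ and define the matrix $B$ by
$B\bxi:=(DM(\nabla\bar u)\bxi)\nabla\bar\mu$. Since $\alpha(0)=\beta(0)$,
both $M(m\bnu)$ and $DM(m\bnu)$ extend to smooth functions of
$(m,\bnu)\in[0,\infty)\times S^1$. So $\bar M$ and $B$ are smooth on
$[0,T]\times\T^2$, and
\begin{equation}\label{eq_B}
\bar M=I,\quad \be_r\cdot B\be_r=-qb\quad\text{on }\Sigma .
\end{equation}
The linearization of $\cF$ at $\bar u$ is $\cL=-\cD\cE+\cB$, where
$$
\cD:=-\div(\bar M\nabla\cdot),\quad
\cE:=-\div(D^2W(\nabla\bar u)\nabla\cdot),\quad
\cB:=\div(B\nabla\cdot).
$$
For $w,w'\in C^\infty_{\mathrm{ave}}(\T^2)$ write $\Phi:=\cD^{-1}w$ and
$\Phi':=\cD^{-1}w'$, with zero mean. Define the time-dependent symmetric
forms
\begin{align*}
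\<w,w'\>&:=\int w\Phi'd\bx=\int\bar M\nabla\Phi\cdot\nabla\Phi'd\bx,\\
E(w,w')&:=\int\Big(2g\bar m\,w_\nu w'_\nu
+(\bar m^{-1}+g\bar m)w_\tau w'_\tau\Big)d\bx=\<\cD\cE w,w'\>,\\
S(w,w')&:=\tfrac12\big(\<\cB w,w'\>+\<w,\cB w'\>\big),\qquad Q:=E-S .
\end{align*}
Here the directional derivatives refer to $\bar\bnu$ and its rotation
$\bar\btau$. We abbreviate $E(w,w)$ to $E(w)$, and so on. The norm
$|w|:=\<w,w\>^{1/2}$ is equivalent to that of $H^{-1}$, uniformly in $t$.
Moreover $\|\Phi\|_{H^2}\le C\|w\|$ and
\begin{equation}\label{eq_interpolation}
\|w\|^2\le C|w|\,\|\nabla w\|,\qquad \|\nabla w\|^2\le C\eps^{-2}E(w).
\end{equation}

Let $\cB^*$ be the formal $L^2$-adjoint of $\cB$ and set
$$
\cA w:=\cD\cE w-\tfrac12(\cB\cD+\cD\cB^*)\Phi .
$$
Then $\<\cA w,w'\>=Q(w,w')$. The operator $\cB\cD-\cD\cB^*$ has smooth
coefficients and is only of order $3$. Therefore
\begin{equation}\label{eq_skew}
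|\cL w+\cA w|\le C\|\Phi\|_{H^2}\le C\|w\| .
\end{equation}

Let a dot denote the time derivative of a form at fixed $w$. From
$\cD\Phi_t=\div(\bar M_t\nabla\Phi)$ and $S(w)=\int w\,\cB^*\Phi\,d\bx$ we
get the first two of the estimates
\begin{equation}\label{eq_dots}
\big|\partial_t|w|^2\big|\le C|w|^2,\quad |S(w)|+|\dot S(w)|\le C\|w\|^2,
\quad \dot E(w)\le\frac2tE(w).
\end{equation}
For the third, note that the integrand of $E(w)$ is at least
$2\sqrt{2g}|w_\nu w_\tau|$. Its time derivative is therefore at most
$(|\bar m_t|+C|\bar\bnu_t|)/\bar m$ times itself. The numerator equals
$c/\vp$ on $\Sigma$. By Lemma \ref{lem_approximate} (2) the quotient is at
most $2/t$ in a neighborhood of $\Sigma$, and it is bounded elsewhere. It
will be essential that the number $2$ does not depend on $c$.

Next we identify the limit of these forms. Let $\varrho(t,z)$ be the
integral over $y$ of the area element in the coordinates $(z,y)$. For
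$\wU\in C_0^\infty(\R)$ and small $t$ define
$$
[\wU]:=\eps^{-3/2}\,\wU'(z/\eps)\,\frac{\varrho(t,0)}{\varrho(t,z)}
\in C^\infty_{\mathrm{ave}}(\T^2).
$$

\begin{lemma}\label{lem_limit}
\begin{enumerate}[(1)]
\item For every $\wU\in C_0^\infty(\R)$,
$$
\limsup_{t\searrow0}|[\wU]|^2\le I_0\|\wU\|^2,\quad
\limsup_{t\searrow0}\big(\eps^2Q([\wU])+\gamma|[\wU]|^2\big)
\le\fq_a(\wU,\wU).
$$
\item Let $t_n\searrow0$, and let $|w_n|^2+\eps^2E(w_n)$, evaluated at
$t_n$, be bounded. Along a subsequence there is $U\in V$ such that
$\eps^2S(w_n)\to qI_1\|U'\|^2$ and
$$
\eps^2Q(w_n,[\wU])+\gamma\<w_n,[\wU]\>\to\fq_a(U,\wU),\quad
\forall\wU\in C_0^\infty(\R).
$$
\end{enumerate}
\end{lemma}
\begin{proof}
Put $\zeta:=z/\eps$. As $t\searrow0$ the following hold uniformly for
bounded $\zeta$. The area element is $\eps(\vp+o(1))d\zeta dy$,
$\partial_z\bx\to\vp\be_r$, $\partial_y\bx\to\be_y$,
$\eps^{-2}\bar m\to(1+a\zeta^2)/\vp$, and
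$$
f_\nu=(\vp^{-1}+o(1))f_z+o(1)f_y,\qquad
f_\tau=(1+o(1))f_y+O(\eps^\infty)f_z .
$$

Take $w_n$ as in (2). By \eqref{eq_interpolation}, $\|\nabla w_n\|\le
C\eps^{-2}$ and $\|w_n\|\le C\eps^{-1}$. Consider the functions of
$(\zeta,y)$
$$
\hat w_n:=\eps^{3/2}w_n,\quad P_n:=\eps^{1/2}\nabla\Phi_n,\quad
\Pi_n:=\eps^{3/2}D^2\Phi_n .
$$
They and $\partial_\zeta\hat w_n$ are bounded in $L^2$. The term
$\bar m^{-1}w_\tau^2$ of $E$ shows that $\partial_y\hat w_n\to0$ in
$L^2_{\mathrm{loc}}$. Along a subsequence $\hat w_n$ converges weakly in
$H^1_{\mathrm{loc}}$ and strongly in $L^2_{\mathrm{loc}}$ to a function
$\hat w(\zeta)\in L^2(\R)$. By lower semi-continuity
$\int(1+a\zeta^2)\hat w'^2d\zeta<\infty$.

We may assume that $P_n,\Pi_n$ have weak limits $P,\Pi\in
L^2(\R\times\G)$. The identities $\Pi_n\partial_y\bx=\eps\partial_yP_n$,
$\Pi_n\partial_z\bx=\partial_\zeta P_n$ and $\cD\Phi_n=w_n$ yield
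$$
\Pi\be_y=\mathbf 0,\quad \vp\Pi\be_r=\partial_\zeta P,\quad
\mathrm{tr}\,\Pi=-\hat w .
$$
Since $\Pi$ is symmetric and $P\in L^2$, there is $U\in V$ such that
\begin{equation}\label{eq_profile}
\hat w=U',\quad P=-\vp U\be_r,\quad \Pi=-U'\be_r\otimes\be_r .
\end{equation}
We call $U$ the profile of the sequence.

No part of $\|\hat w_n\|$ escapes to infinity. Indeed, for $\rho\ge1$ let
$\chi$ vanish on $\{|\zeta|\le\rho\}$ and equal $1$ on the complement of
$\{|\zeta|\le2\rho\}$ in $\T^2$, with $|\nabla\chi|\le C/(\rho\eps)$. On
$\supp\chi$ we have $\bar m\ge C^{-1}\rho^2\eps^2$ for large $n$. Hence
\begin{equation}\label{eq_tail}
\eps^2\int\chi w_n^2d\bx\le C\eps^2|w_n|\,\|\nabla(\chi w_n)\|\le C/\rho .
\end{equation}
Let $w_n'$ be a second such sequence, with profile $\wU$. We have
$$
\<\cB w_n,w_n'\>=\int w_n\big(B:D^2\Phi_n'+O(|\nabla\Phi_n'|)\big)d\bx .
$$
By \eqref{eq_B}, \eqref{eq_profile}, \eqref{eq_tail} and $\int b\vp\,dy=I_1$
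it follows that
\begin{equation}\label{eq_S_limit}
\eps^2S(w_n,w_n')\to qI_1\int_\R U'\wU'd\zeta .
\end{equation}

Now let $\wU\in C_0^\infty(\R)$ and $\bY:=\eps^{-1/2}\vp\,\wU(\zeta)\be_r$.
The function $[\wU]-\div\bY$ has zero mean, is $O(\eps^{-1/2})$, and is
supported in a strip of width $O(\eps)$. It tends to zero in $L^{3/2}$,
hence in $H^{-1}$. Consequently
\begin{gather*}
|[\wU]|^2\le\int\bar M^{-1}\bY\cdot\bY d\bx+o(1)=I_0\|\wU\|^2+o(1),\\
\<w_n,[\wU]\>=-\int\nabla\Phi_n\cdot\bY d\bx+o(1)\to I_0\int_\R U\wU
d\zeta .
\end{gather*}
As $[\wU]$ does not depend on $y$, we have $[\wU]_\tau=O(\eps^\infty)$.
Only the normal derivatives contribute to $E$, and we obtain
\begin{gather*}
\eps^2E([\wU])\to2gI_2\int_\R(1+a\zeta^2)\wU''^2d\zeta,\\
\eps^2E(w_n,[\wU])\to2gI_2\int_\R(1+a\zeta^2)U''\wU''d\zeta .
\end{gather*}
In particular $[\wU]$ is itself a sequence as in (2), with profile $\wU$.
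Both claims now follow from \eqref{eq_S_limit}.
\end{proof}

Fix $\theta>0$ such that
$\theta+qI_0I_1C_*^2\theta^2<\min\{1,\gamma\}$. This number is independent
of $a$ and $c$.

\begin{lemma}\label{lem_resolvent}
For all sufficiently small $t>0$ and all
$w\in C^\infty_{\mathrm{ave}}(\T^2)$
$$
|\eps^2\cA w+\gamma w|^2\ge\theta^2\big(|w|^2+\eps^2E(w)\big).
$$
\end{lemma}
\begin{proof}
Otherwise there are $t_n\searrow0$ and $w_n$ with
$|w_n|^2+\eps^2E(w_n)=1$ and $|\eps^2\cA w_n+\gamma w_n|<\theta$. Pairing
with $[\wU]$ and using Lemma \ref{lem_limit}, we get
$|\fq_a(U,\wU)|\le\theta I_0^{1/2}\|\wU\|$. By Lemma \ref{lem_1d},
$\|U'\|^2\le I_0C_*^2\theta^2$. Pairing with $w_n$ gives
$$
\min\{1,\gamma\}\le\eps^2E(w_n)+\gamma|w_n|^2\le\theta+\eps^2S(w_n)
\to\theta+qI_1\|U'\|^2,
$$
which contradicts the choice of $\theta$.
\end{proof}

\subsection{Construction of the solutions}
We write $u=\bar u+w$ with $w$ of zero mean. The equation becomes
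\begin{equation}\label{eq_w}
w_t=\cL w+\cN(w)-R,\qquad \cN(w):=\cF(\bar u+w)-\cF(\bar u)-\cL w .
\end{equation}
Set $s:=4k+8$ and $\|w\|_j:=\|(-\Delta)^{j/2}w\|$. The next lemma says
that the degeneracy at $t=0$ costs only a fixed power of $t$.

\begin{lemma}\label{lem_tame}
There is $A\ge s+2$, depending only on $k$, such that the following holds
if $T$ is small. Let $w$ be a smooth solution of \eqref{eq_w} on a
subinterval of $(0,T]$ with $\|w\|_s\le t^2$. Then $\partial_1u\ge t/C$
and
\begin{equation}\label{eq_tame}
|\cN(w)|\le t^{-A}\|w\|_s^2,\qquad
\frac{d}{dt}\|w\|_s^2\le t^{-A}\big(|w|^2+\|R\|_s^2\big).
\end{equation}
If $\|w\|_s\le t^{A+2}$, all space-time derivatives of order at most $k$
of $w$, $\nabla u/|\nabla u|-\bar\bnu$ and $\mu-\bar\mu$ are $O(t)$.
\end{lemma}
\begin{proof}
On the segment from $\nabla\bar u$ to $\nabla u$ the first component is at
least $t/C$. There the derivatives of order $j$ of $M$ and $W$ are
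$O(t^{-j})$. Constants depending on $\bar u$ can be absorbed into a factor
$t^{-1}$ by decreasing $T$. So all the exponents below depend only on $k$.
Taylor's formula gives the bound on $\cN(w)$.

We can also write
$$
w_t=-(M^{ij}W_{kl})(\nabla u)\,\partial_{ijkl}w
+\cG(t,\bx,\nabla w,D^2w,D^3w)-R,
$$
where $\cG$ vanishes for $w=0$ and its derivatives are bounded by negative
powers of $t$. Put $f:=\Delta^{s/2-1}w$. By the standard composition and
commutator estimates in Sobolev spaces,
$$
\|f_t+M^{ij}W_{kl}\,\partial_{ijkl}f\|\le t^{-A'}\|w\|_{s+1}+C\|R\|_s
$$
for some exponent $A'$. We multiply by $\Delta^2f$ and integrate by parts.
Up to an error of size $t^{-A'}\|f\|_3\|f\|_4$ the principal term becomes
$$
\int M^{ij}W_{kl}\,\partial_{ikmn}f\,\partial_{jlmn}f\,d\bx
\ge C^{-1}t\|w\|_{s+2}^2 .
$$
The inequality $\|w\|_{s+1}\le C|w|^{1/(s+3)}\|w\|_{s+2}^{(s+2)/(s+3)}$
and Young's inequality now give the second estimate in \eqref{eq_tame}.

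For the last claim we express the time derivatives of $w$ by the equation.
Each of them costs four spatial derivatives and a fixed power of $t$, and
$R$ is flat at $t=0$. It remains to enlarge $A$.
\end{proof}

We now fix the last parameter. Let $n_1:=2A+3$, and choose $a$ so near
$a_*$ that
\begin{equation}\label{eq_c_small}
c\le\theta^2/2,\qquad \lambda:=\gamma/c\ge n_1+2 .
\end{equation}
This is possible because $A,\gamma,\theta$ are independent of $a$. Define
$$
\Psi(w):=Q(w)+\frac\lambda t|w|^2=\eps^{-2}\big(\eps^2Q(w)+\gamma|w|^2\big).
$$
By Lemma \ref{lem_1d} and Lemma \ref{lem_limit} (1), $\Psi([U_*])<0$ for
small $t$. By \eqref{eq_interpolation}, $|[U_*]|\ge1/C$, while
$\|[U_*]\|_s\le C\eps^{-s-1}$. Thus $\|[U_*]\|_s^2\le t^{-A}|[U_*]|^2$ for
small $t$.

\begin{lemma}\label{lem_cone}
There are $n_2>n_1$ and $T\in(0,1)$ with the following property. Let
$0<t_0<t_1\le T$, and let $w$ be a smooth solution of \eqref{eq_w} on
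$[t_0,t_1]$ such that $w(t_0)$ is a multiple of $[U_*]$ and
$t^{n_2}\le|w|\le t^{n_1}$ on $[t_0,t_1]$. Then on this interval
\begin{equation}\label{eq_cone}
\|w\|_s\le t^{A+2},\qquad n_1+1\le t\frac d{dt}\log|w|\le n_2-1 .
\end{equation}
\end{lemma}
\begin{proof}
Whatever $n_2$ is, we can take $T$ so small that $|R|+\|R\|_s\le t^{n_2}$.
Consider the largest interval $[t_0,t_*]\subset[t_0,t_1]$ on which
\begin{equation}\label{eq_bootstrap}
\Psi(w)\le0,\qquad\|w\|_s^2\le4t^{-A}|w|^2 .
\end{equation}
Both inequalities are strict at $t_0$. On $[t_0,t_*]$ we have
$\|w\|_s\le2t^{n_1-A/2}\le t^{A+2}$ and
$|\cN(w)|\le4t^{n_1-2A}|w|\le|w|$. Moreover $E(w)\le S(w)\le C\|w\|^2$, so
\eqref{eq_interpolation} gives $\|w\|^2\le C|w|^2/t$. By \eqref{eq_skew},
$$
w_t=-\cA w+f,\qquad|f|^2\le C|w|^2/t .
$$
Since $\lambda|w|^2/t\le-Q(w)\le S(w)\le C|w|^2/t$, it follows from
\eqref{eq_dots} that
$$
\lambda-1\le t\frac{d}{dt}\log|w|\le C_1
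$$
for small $T$, with $C_1\ge\lambda$ independent of $n_2$. We set
$n_2:=C_1+1$. Then \eqref{eq_cone} holds on $[t_0,t_*]$. It remains to
prove that both inequalities \eqref{eq_bootstrap} are strict at $t_*$.

The function $t^{-A}|w|^2$ is increasing, and $\|R\|_s\le|w|$. Integrating
\eqref{eq_tame} we obtain $\|w\|_s^2\le3t^{-A}|w|^2$.

Next set $\xi:=\cA w+\lambda w/t$, so that $\Psi(w)=\<\xi,w\>$ and
$w_t=-\xi+\lambda w/t+f$. At a time at which $\Psi(w)=0$,
\eqref{eq_dots} gives
$$
\frac d{dt}\Psi(w)\le2\<\xi,w_t\>+\dot Q(w)+\frac Ct|w|^2
\le-|\xi|^2+\frac2tE(w)+\frac Ct|w|^2 .
$$
On the other hand, Lemma \ref{lem_resolvent} says that
$$
|\xi|^2\ge\frac{\theta^2}{c^2t^2}|w|^2+\frac{\theta^2}{ct}E(w).
$$
By \eqref{eq_c_small} the derivative of $\Psi(w)$ is negative at such a
time, if $T$ is small. Therefore $\Psi(w)$ cannot reach zero from below,
and $t_*=t_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_vicinal}]
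We use a shooting argument of Wa\.zewski's type. Fix $t_0\in(0,T)$ and
consider the region
$$
\{(t,\rho)\ |\ t_0\le t\le T,\ t^{n_2}\le\rho\le t^{n_1}\}.
$$
Its lower, right and upper sides form an arc. For
$\rho\in[t_0^{n_2},t_0^{n_1}]$ solve \eqref{eq_w} with
$w(t_0)=\rho[U_*]/|[U_*]|$. By Lemmas \ref{lem_local}, \ref{lem_tame} and
\ref{lem_cone} the solution exists until $(t,|w(t)|)$ meets the arc. By
\eqref{eq_cone} it crosses the arc transversally and outwards. So the
meeting point depends continuously on $\rho$. The two extreme values of
$\rho$ give the two ends of the arc, and therefore every point of the arc
is attained.

In particular, for each $\delta\in(0,1)$ there is a solution on $[t_0,T]$
such that
\begin{equation}\label{eq_final}
\|w(t)\|_s\le t^{A+2},\qquad|w(T)|=\delta T^{n_1}+(1-\delta)T^{n_2}.
\end{equation}
Let $t_0\searrow0$. By Lemma \ref{lem_local} a subsequence converges with
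all derivatives, locally in $(0,T]$, to a solution $w^\delta$ satisfying
\eqref{eq_final}. Set $u^\delta:=\bar u+w^\delta$ and $u_0:=\bar u(0)$.
Lemma \ref{lem_tame} gives (i), with bounds independent of $\delta$. The
functions $u^\delta(T)$ are distinct by \eqref{eq_final}. The uniqueness
in Lemma \ref{lem_local} then implies (ii).
\end{proof}

\section{Proof for the periodic problem}\label{sec_periodic}
We now cut the solutions $u^\delta$ off near $\G$ and insert them into a
periodic surface. We have to show that the facets elsewhere influence a
neighborhood of $\G$ only by $O(t^\infty)$. This requires pointwise
control of the slope, which we establish first.

\subsection{Existence with bounds on the slope}
The following lemma combines De Giorgi's iteration with the classical two
dimensional device of selecting a good circle. It uses no upper bound on
$D^2W$. A De Giorgi argument for the derivatives of solutions of this
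elliptic equation also appears in \cite{X}.

\begin{lemma}\label{lem_elliptic}
For $l_0>0$ there is $C_0$ such that the following holds. Let
$-\Delta\mu\in\partial F(v)$, $\Lambda\ge1+\|\nabla\mu\|$, $|\be|=1$,
$|l|\ge l_0$ and $0<\rho\le1/C_0$. If a disc $B_\rho$ satisfies
$$
|\{\partial_\be v\ge l\}\cap B_\rho|\le\rho^4/(C_0\Lambda^2),
$$
then $\partial_\be v\le l+2\rho$ a.e. in the concentric disc $B_{\rho/2}$.
\end{lemma}
\begin{proof}
The function $v$ minimizes $\int(W(\nabla v)-\mu v)d\bx$. Replace $|\bxi|$
in $W$ by $(n^{-2}+|\bxi|^2)^{1/2}$ and mollify $\mu$. The corresponding
minimizers are smooth and converge to $v$ in $W^{1,3}$ as $n\to\infty$.
For large $n$ they satisfy the hypothesis with $C_0/2$ in place of $C_0$.
So we may assume that $v$ and $W$ are smooth. Then $p:=\partial_\be v$
solves
$$
-\div(D^2W(\nabla v)\nabla p)=\partial_\be\mu,
$$
and $D^2W(\nabla v)\ge gl_0I/2$ where $l\le p\le l+2\rho$.

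Testing on $\T^2$ with $f:=\min\{(p-l)_+,2\rho\}$ gives $\|\nabla
f\|^2\le C\Lambda$. By the hypothesis,
$\int_{B_\rho}(|\nabla f|+f/\rho)d\bx\le CC_0^{-1/2}\rho^2$. If $C_0$ is
large, there is therefore a concentric disc $B'$ between $B_{\rho/2}$ and
$B_\rho$ on whose boundary $f<\rho$.

For $l+\rho\le l'<l''\le l+2\rho$ the function
$f':=\min\{(p-l')_+,l''-l'\}$ belongs to $H^1_0(B')$. Put
$Y(l'):=|\{p>l'\}\cap B'|$. Testing with $f'$ and using the embedding
$W^{1,1}_0\subset L^2$, we obtain
$$
(l''-l')^2Y(l'')\le CY(l')\|\nabla f'\|_{L^2(B')}^2
\le C\Lambda(l''-l')Y(l')^{3/2}.
$$
Hence $Y_j:=Y(l+(2-2^{-j})\rho)$ satisfies $Y_{j+1}\le
C2^j(\Lambda/\rho)Y_j^{3/2}$. Since $Y_0\le 2C_0^{-1}(\rho/\Lambda)^2$,
we have $Y_j\to0$ if $C_0$ is large.
\end{proof}

Set $\eps_0:=2^{-25}$. Choose $m_0>0$ such that the operator norm of
$M(\bxi)-I$ is at most $\eps_0$ for $|\bxi|\le2m_0$.

\begin{lemma}\label{lem_existence}
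Let $|\nabla v_*|\le m_0$, $-\Delta\mu_*\in\partial F(v_*)$ and
$\|\nabla\mu_*\|\le\Lambda_*$. There is a Lipschitz solution with
$v(0)=v_*$ on an interval $[0,T(\Lambda_*)]$ such that $|\nabla v|\le2m_0$
and $\int\|\nabla\mu\|^2dt\le C$.

If moreover $\partial_1v_*\ge2\kappa>0$ on an open set $O$ and $O'\Subset
O$, then $\partial_1v\ge\kappa$ on $O'$ for $t\le T(\Lambda_*,\kappa,O,O')$.
\end{lemma}
\begin{proof}
We write $\|\cdot\|_{-1}$ for the norm of $H^{-1}_{\mathrm{ave}}(\T^2)$.
If $-\Delta\mu_i\in\partial F(v_i)$ $(i=1,2)$, the convexity of $W$ gives
\begin{equation}\label{eq_monotone}
\|\nabla(v_1-v_2)\|_{L^3}^3\le C\|\nabla(\mu_1-\mu_2)\|\,\|v_1-v_2\|_{-1}.
\end{equation}

Let $\widetilde M$ be the composition of $M$ with the projection onto
$\{|\bxi|\le2m_0\}$. We first solve \eqref{eq_weak} on $[0,1]$ with
$\widetilde M$ in place of $M$. The scheme
$$
n(v^{j+1}-v^j)=\div(\widetilde M(\nabla v^j)\nabla\mu^{j+1}),\quad
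-\Delta\mu^{j+1}\in\partial F(v^{j+1})
$$
is a sequence of convex minimization problems. Along it $F(v^j)$ does not
increase, and $\sum_jn^{-1}\|\nabla\mu^{j}\|^2\le CF(v_*)$. A subsequence
of the interpolants converges in $H^{-1}$, uniformly in time. By
\eqref{eq_monotone} the gradients converge strongly in $L^3$ of
space-time. The chemical potentials converge weakly in $L^2(0,1;H^1)$, and
$\partial F$ is maximal monotone. So we can pass to the limit.

The limit satisfies $v_t=-\xi+f$ with $\xi=-\Delta\mu\in\partial F(v)$ and
$\|f\|_{-1}\le\eps_0\|\xi\|_{-1}$. Hence $\|\xi\|_{-1}\le2\|v_t\|_{-1}$
and $\frac d{dt}F(v)\le-\frac12\|v_t\|_{-1}^2$. Fix $t\in(0,1]$. We claim
that
\begin{equation}\label{eq_morrey}
J(\ell):=\Big(\frac1\ell\int_{t-\ell}^t\|v_t\|_{-1}^2dt'\Big)^{1/2}\le
C\ell^{-1/5},\quad\forall\ell\in(0,t],
\end{equation}
where $C$ depends on $\Lambda_*$. First,
$$
\tfrac t2J(t)^2\le F(v_*)-F(v(t))\le\Lambda_*\|v(t)-v_*\|_{-1}
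\le\Lambda_*tJ(t),
$$
so $J(t)\le2\Lambda_*$. This proves \eqref{eq_morrey} for
$\ell\ge\eps_0t$.

Let $\ell\le\eps_0t$, and let $\omega$ be the maximum of
$\|v(t')-v(t)\|_{-1}$ over $t'\in[t-2\ell,t]$. On this interval the
function $\psi(t'):=F(v(t'))-F(v(t))$ satisfies
$0\le\psi\le2\omega\|v_t\|_{-1}$, and thus $8\omega^2\psi'\le-\psi^2$. It
follows that
$$
\tfrac\ell2J(\ell)^2\le\psi(t-\ell)\le8\omega^2/\ell .
$$
For $0<\ell'\le2\ell$ the monotonicity of $\partial F$ gives
$$
\frac d{dt'}\|v(t')-v(t'-\ell')\|_{-1}\le\|f(t')\|_{-1}+\|f(t'-\ell')\|_{-1}.
$$
We integrate this up to $t$ and average the starting time over
$[t-\ell/(2\eps_0),t]$. The result is
$$
\omega\le(4\eps_0+4\eps_0)\int_{t-\ell/\eps_0}^t\|v_t\|_{-1}dt'
\le8\ell J(\ell/\eps_0).
$$
Therefore $J(\ell)\le32J(\ell/\eps_0)$. Since $32=\eps_0^{-1/5}$,
iteration proves \eqref{eq_morrey}.

Now set $\ell_j:=2^{-j}t$, $\rho_j:=\ell_j^{1/40}$ and $t_0:=0$. By
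\eqref{eq_morrey} there are $t_j\in(t-\ell_j,t)$ $(j\ge1)$ at which
$-\Delta\mu\in\partial F(v)$ and $\|\nabla\mu\|\le C\ell_j^{-1/5}$. Also
$\|v(t_j)-v(t_{j-1})\|_{-1}\le C\ell_j^{4/5}$. By \eqref{eq_monotone},
$$
|\{|\nabla v(t_j)-\nabla v(t_{j-1})|\ge\rho_j\}|\le C\rho_j^{-3}\ell_j^{3/5}
=C\ell_j^{1/40}\cdot\rho_j^4\ell_j^{2/5}.
$$
For small $t$ this is the smallness required in Lemma \ref{lem_elliptic}.
So a bound $\partial_\be v(t_{j-1})\le l$ on an open set, with $|l|$
bounded away from zero, implies $\partial_\be v(t_j)\le l+3\rho_j$ at the
points of that set whose distance from its boundary exceeds $\rho_j$.

Note that $\sum_j\rho_j\le Ct^{1/40}$ and $v(t_j)\to v(t)$. We conclude
that a bound $\partial_\be v_*\le l$ on $O$, with $l\ne0$, implies
$\partial_\be v(t)\le l+Ct^{1/40}$ on $O'\Subset O$ for all small $t$.
Taking $O=O'=\T^2$, $l=m_0$ and all $\be$, we get $|\nabla v|\le2m_0$.
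Thus $\widetilde M(\nabla v)=M(\nabla v)$. Taking $\be=(-1,0)$ and
$l=-2\kappa$, we get the last claim.
\end{proof}

\subsection{Comparison with the classical solutions}
Let $u=u^\delta$ be one of the solutions constructed in Section
\ref{sec_vicinal}, with $k=4$. Let $v$ be either a Lipschitz solution on
$[t_0,T']\subset(0,T]$, or another solution $u^{\delta'}$, in which case
$t_0=0$. We write $\hat v:=v-u$. Likewise $\hat\mu$ and $\hat\bsig$ denote
the differences of the chemical potentials and of the fields in
\eqref{eq_kashima}. For $0\le\chi\in C^\infty(\T^2)$ define
$$
H_\chi:=\int\chi\big(W(\nabla v)-W(\nabla u)-DW(\nabla u)\cdot\nabla\hat
v\big)d\bx .
$$
The cubic part of $W$ gives
\begin{equation}\label{eq_coercive}
H_\chi\ge C^{-1}\int\chi|\nabla u||\nabla\hat v|^2d\bx
\ge C^{-1}t\int\chi|\nabla\hat v|^2d\bx .
\end{equation}

\begin{lemma}\label{lem_comparison}
Let $D\subset\T^2$ be open. Assume that $\partial_1u,\partial_1v\ge\kappa>0$
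on $[t_0,T']\times D$ and $\nabla\hat v(t_0)=\mathbf 0$ on $D$.
\begin{enumerate}[(1)]
\item For every $D'\Subset D$, $\|\nabla\hat v(t)\|_{L^2(D')}=O(t^\infty)$.
\item If $\supp\nabla\chi\subset D$, then $H_\chi'\le CH_\chi/t+f$, where
$f\ge0$ and $\int_{t_0}^tf\,dt'=O(t^\infty)$. If $\chi=1$, then $f=0$.
\end{enumerate}
The constants are independent of $t_0$. They depend on $v$ only through
$\kappa$ and bounds on $|\nabla v|$ and $\int\|\nabla\mu\|^2dt$.
\end{lemma}
\begin{proof}
In $D$ both gradients lie in a compact convex set on which $W$ is smooth
and uniformly convex. So $v(t)\in H^2_{\mathrm{loc}}(D)$ for a.e. $t$, and
$$
-\div\Big(D^2W(\nabla v)\nabla\partial_i\hat v+\big(D^2W(\nabla v)
-D^2W(\nabla u)\big)\nabla\partial_iu\Big)=\partial_i\hat\mu\quad
\text{in }D .
$$
We test with $\partial_i\hat v$ times the square of a cutoff function.
Recalling that $\hat\mu=-\div\hat\bsig$, we get for $D'\Subset D''\Subset
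D$
\begin{equation}\label{eq_H2}
\|\hat\mu\|_{L^2(D')}^2+\|\hat\bsig\|_{H^1(D')}^2\le
C\big(\|\nabla\hat\mu\|_{L^2(D'')}+\|\nabla\hat v\|_{L^2(D'')}\big)
\|\nabla\hat v\|_{L^2(D'')}.
\end{equation}

Let $\supp\nabla\chi\subset D'$. By \eqref{eq_H2},
$\div(\chi\hat\bsig)\in L^2(t_0,T';H^1)$. We may therefore apply the chain
rule to $\int\chi W(\nabla\cdot)d\bx$, restricted to the functions with a
fixed Lipschitz bound. This gives
\begin{equation}\label{eq_relative}
H_\chi'=-\int\hat\bj\cdot\nabla(\chi\hat\mu-\nabla\chi\cdot\hat\bsig)d\bx
+\int\chi\nabla u_t\cdot\big(\hat\bsig-D^2W(\nabla u)\nabla\hat v\big)d\bx .
\end{equation}
Here $\hat\bj$ is the difference of the two fields $M\nabla\mu$. As $M$ is
locally Lipschitz, $\hat\bj=M(\nabla v)\nabla\hat\mu+O(|\nabla\hat v|)$.

We claim that the last integrand in \eqref{eq_relative} is at most
$C\chi|\nabla\hat v|^2$. For the cubic part of $W$ this is Taylor's
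formula. For the part $|\bxi|$ write $\nabla u=m\bnu$, and write the field
$\bsig$ of $v$ as $\bn+g|\nabla v|\nabla v$. Then $|\bn|\le1$ and $\nabla
v=|\nabla v|\bn$. The contribution of this part is $\chi$ times
\begin{equation}\label{eq_tv}
-m_t(1-\bn\cdot\bnu)+(m-|\nabla v|)\,\bn\cdot\bnu_t .
\end{equation}
Since $\bnu_t$ is bounded and orthogonal to $\bnu$, we have
$(\bn\cdot\bnu_t)^2\le C(1-\bn\cdot\bnu)$. On $\Sigma$ we have
$m_t=c/\vp>0$. So near $\Sigma$ Young's inequality bounds \eqref{eq_tv} by
$C|\nabla\hat v|^2$. Away from $\Sigma$ we have $m\ge1/C$ and hence
$1-\bn\cdot\bnu\le C|\nabla\hat v|^2$. This proves the claim.

From \eqref{eq_H2} and \eqref{eq_relative} we obtain
\begin{equation}\label{eq_relative2}
H_\chi'+C^{-1}\int\chi|\nabla\hat\mu|^2d\bx\le
C\int\chi|\nabla\hat v|^2d\bx+f,
\end{equation}
where $f=0$ if $\chi=1$, and otherwise
$$
f:=C\big(\|\nabla\hat\mu\|_{L^2(D'')}+\|\nabla\hat v\|_{L^2(D'')}\big)^{3/2}
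\|\nabla\hat v\|_{L^2(D'')}^{1/2}.
$$
For an open set $O\Subset D$ put
$$
Y(O):=\sup_{[t_0,t]}\|\nabla\hat v\|_{L^2(O)}^2
+\int_{t_0}^t\|\nabla\hat\mu\|_{L^2(O)}^2dt' .
$$
By H\"older's inequality $\int_{t_0}^tf\,dt'\le Ct^{1/4}Y(D'')$. Given
$O\Subset D''$, choose $\chi$ equal to $1$ on $O$ and supported in $D''$.
Since $|\nabla u|\ge\kappa$ in $D$, \eqref{eq_coercive} and
\eqref{eq_relative2} give $Y(O)\le Ct^{1/4}Y(D'')$. Iterating over nested
sets we find $Y(O)=O(t^\infty)$ for every $O\Subset D$. This proves (1).
Together with \eqref{eq_coercive} and \eqref{eq_relative2} it also proves
(2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_periodic}]
Let $z$ be the coordinate of Lemma \ref{lem_approximate} at $t=0$, so that
$u_0=az^3/3$ near $\G$. For a small $\rho>0$ put $O_j:=\{|z|<j\rho\}$.
Choose $\Theta\in C_0^\infty(\R)$ such that $\Theta(\zeta)=a\zeta^3/3$ for
$|\zeta|\le5$, $\Theta'\ge0$ for $|\zeta|\le6$, $\Theta'=0$ for
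$6\le|\zeta|\le7$ and $\Theta'\le0$ for $|\zeta|\ge7$. Let $v_0$ be
$\rho^3\Theta(z/\rho)$ minus its mean. Its slope is $O(\rho^2)$, and we
take $\rho$ so small that it is at most $m_0/2$.

There is $\varsigma\in C_0^\infty(\R;[-1,1])$ equal to the sign of
$\Theta'$ wherever $\Theta'\neq0$. The field
$$
\bsig_0:=\varsigma(z/\rho)(1+g|\nabla v_0|^2)\frac{\nabla z}{|\nabla z|}
$$
is smooth and belongs to $\partial W(\nabla v_0)$ everywhere.

Fix $\delta\in(0,1)$, a sequence $t_n\searrow0$, and $\chi_0\in
C_0^\infty(O_5)$ equal to $1$ on $O_4$. Let $v_n^*$ be
$v_0+\chi_0(u^\delta(t_n)-u_0)$ minus its mean. For large $n$ consider the
field equal to $DW(\nabla v_n^*)$ in $O_5$ and to $\bsig_0$ elsewhere. It
belongs to $\partial W(\nabla v_n^*)$, and by Theorem \ref{thm_vicinal}
(i) it is bounded in $C^2$ uniformly in $n$ and $\delta$. Also
$\partial_1v_n^*\ge2\kappa$ on $O_4\setminus\overline{O_{1/2}}$ for some
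$\kappa>0$ independent of $n$ and $\delta$.

By \eqref{eq_kashima} and Lemma \ref{lem_existence} there are Lipschitz
solutions $v_n$ on $[t_n,T']$ with $v_n(t_n)=v_n^*$ and
$\partial_1v_n\ge\kappa$ on $D:=O_3\setminus\overline{O_1}$. The time $T'$
is independent of $n$ and $\delta$. Take $0\le\chi\in C_0^\infty(O_3)$
equal to $1$ on $O_2$. Then $H_\chi(t_n)=0$. Lemma \ref{lem_comparison}
(2) gives for every $N$
$$
H_\chi(t)\le C\int_{t_n}^t\frac{H_\chi(t')}{t'}dt'+C_Nt^N .
$$
For $N>C$ Gronwall's inequality yields $H_\chi(t)\le C_N't^N$, uniformly
in $n$. By the compactness argument in the proof of Lemma
\ref{lem_existence}, a subsequence of $v_n$ converges to a Lipschitz
solution $v^\delta$ on $[0,T']$ with $v^\delta(0)=v_0$. By
\eqref{eq_coercive},
\begin{equation}\label{eq_close}
\|\nabla v^\delta(t)-\nabla u^\delta(t)\|_{L^2(O_2)}=O(t^\infty).
\end{equation}

Suppose that $v^\delta=v^{\delta'}$ near $t=0$. By \eqref{eq_close},
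$\nabla(u^\delta-u^{\delta'})$ is $O(t^\infty)$ in $L^2(O_2)$. We apply
Lemma \ref{lem_comparison} to $u^\delta$ and $u^{\delta'}$ with
$D=\T^2\setminus\overline{O_{1/2}}$. By its part (1) the same estimate
holds outside $O_1$. Hence the function $H_1$ of this pair, corresponding
to $\chi=1$, is $O(t^\infty)$. By part (2), $t^{-C}H_1$ is non-increasing,
so $H_1$ vanishes identically. Since $u^\delta-u^{\delta'}$ has zero mean,
we get $u^\delta=u^{\delta'}$, and $\delta=\delta'$ by Theorem
\ref{thm_vicinal} (ii).
\end{proof}

\end{document}
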